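\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

\title{Finite structures with few $2$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite structures whose automorphism groups have boundedly many
orbits on pairs. We prove that the number of $k$-types of such a structure is
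at most $q^{O(k^2)}$, where $q$ is the order of the largest field occurring in
its primitive components. Large fields are therefore the only obstruction to
replacing $4$-types by $2$-types in the theory of Cherlin and Hrushovski. We
also show that this obstruction can be read off from the composition factors
of the automorphism group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two tuples in a finite structure have the same \emph{type} exactly when an
automorphism carries one to the other, so counting types amounts to counting
orbits. For a finite permutation group $(G,X)$, write $r_k(G)$ for the number
of orbits of $G$ on $X^k$, and call $r_2(G)$ the \emph{rank} of $G$. Following
a suggestion of Lachlan, Kantor, Liebeck and Macpherson \cite{KLM} classified
the large primitive groups with $r_5$ bounded, and Macpherson \cite{Mac}
showed that a bound on $r_4$ is enough. Cherlin and Hrushovski \cite{CH} then
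removed the assumption of primitivity (see also the survey \cite{Che}). They
proved that a bound on $r_4$ implies a bound on every $r_k$, and that the
structures concerned are coordinatised by pure sets and by classical
geometries over fields of bounded size. Their theory is in turn the basis of
the exact counting results for definable sets in \cite{Wolf,AMSW}.

The number $4$ cannot simply be lowered. The group $\PGL_2(q)$ has five orbits
on triples of points of the projective line, while the cross-ratio gives about
$q$ orbits on quadruples. This leaves the problem of what happens when only
the rank is bounded, and in particular whether a large field is the only
possible source of new types. For primitive groups a good deal is known, from
the work of Seitz \cite{Seitz} and of Liebeck, Macpherson and Tent \cite{LMT}.
The difficulty lies in the imprimitive case. A bound on the rank is not
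inherited by point stabilisers, and limits of the structures need not be
$\aleph_0$-categorical, so it is not clear how fixing points in one part of
the structure affects the rest.

We solve this problem for arbitrary finite permutation groups. Any such group
$G$ is assembled from primitive components, and we let $q(G)\geq 2$ be the
order of the largest field over which one of them is defined
(Definition~\ref{def:q}).

\begin{theorem*}[Theorem~\ref{th:main}]
There is an absolute constant $C$ with the following property. Let $(G,X)$ be
a finite permutation group of rank at most $d$, with $|X|\geq2$, and put
$q=q(G)$.
\begin{enumerate}
\item For every $k\geq1$, the pointwise stabiliser of any $k-1$ points has at
most $q^{Cd^8k}$ orbits on $X$. Hence $r_k(G)\leq q^{Cd^8k^2}$.
\item Conversely, $q\leq r_4(G)^C$.
\end{enumerate}
\end{theorem*}

Thus, when the rank is bounded, each $r_k$ with $k\geq4$ lies between two
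fixed powers of $q$, and so is bounded by a polynomial in $r_4$. The factor
$k^2$ is best possible, and $d^8$ cannot be replaced by anything growing more
slowly than $d^2$ (Remark~\ref{rem:sharp}). Our second theorem says exactly
which classes of bounded rank are covered by the Cherlin--Hrushovski theory.
Its last condition refers only to the abstract groups.

\begin{theorem*}[Theorem~\ref{th:bounded}]
For a class $\mathcal K$ of finite permutation groups of bounded rank, the
following are equivalent.
\begin{enumerate}
\item For every $k$, the function $r_k$ is bounded on $\mathcal K$.
\item The function $r_4$ is bounded on $\mathcal K$.
\item The function $q$ is bounded on $\mathcal K$.
\item For some $b$, every composition factor of every member of $\mathcal K$
is alternating, or of Lie type over a field of order at most $b$, or of order
at most $b$.
\end{enumerate}
\end{theorem*}

The equivalence of (1) and (2) is due to Cherlin and Hrushovski, and the
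necessity of (3) and (4) is implicit in their work. What is new is that (3)
and (4) are sufficient. Our proofs do not use \cite{CH}, but they do depend on
the classification of finite simple groups.

The argument has two steps. The first is a dichotomy for a primitive group
$(L,\Delta)$ of bounded rank. If $H\leq L$ has index at most a fixed power of
$|\Delta|$ and $N\unlhd H$, then either $N$ has few orbits, or $H/N$ has a
composition factor whose minimal degree is at least a fixed power of
$|\Delta|$. The second step compares two components of $G$ by an argument in
the style of Goursat's lemma. Fixing a point of one component can seriously
affect the other only if the two share a large composition factor. In that
case their sizes are comparable, and the loss of index is again polynomial.
This can be iterated.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
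Section~\ref{sec:index} treats subgroups of small index in alternating and
classical groups, and Section~\ref{sec:prim} proves the dichotomy by going
through the cases of the O'Nan--Scott theorem. The two theorems above are
proved in Sections~\ref{sec:count} and~\ref{sec:bounded}.

\section{Preliminaries}\label{sec:prelim}

All groups, sets and fields are finite unless stated otherwise. Logarithms are
to base $2$, and constants implied by $O(\cdot)$ are absolute. We always take
$d\geq2$. If $K$ acts on $\Delta$, then $K^\Delta$ is the induced permutation
group and $r_s(K,\Delta)$ is the number of orbits on $\Delta^s$. For a simple
group $S$, we write $P(S)$ for the least index of a proper subgroup.

\subsection{Counting orbits}

The following observations are standard. Arguments like (4) are used
in \cite{LMT}.

\begin{lem}\label{lem:count}
Let $K$ be a group.
\begin{enumerate}
\item If $K$ acts on $\Gamma_1,\dots,\Gamma_\ell$, then it has at most
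$\max_i r_\ell(K,\Gamma_i)$ orbits on $\Gamma_1\times\dots\times\Gamma_\ell$.
\item If $K$ acts affinely on a vector space $V$, with linear part $\bar K$,
then $r_s(K,V)\leq r_s(\bar K,V)$.
\item If $V$ is a $K$-module and $W$ is a section of $V$, then
$r_s(K,V^*)=r_s(K,V)\leq(|V|/|W|)^s\,r_s(K,W)$.
\item If $K$ has rank at most $d$ on $\Delta$, and a normal subset
$\mathcal C$ of $K$ generates a transitive subgroup, then
$|\Delta|\leq(|\mathcal C|+1)^d$.
\item If $K$ is irreducible on an $\mathbb F_p$-space $Y$ with at most $d$
orbits, and $\{0\}\subsetneq\mathcal O\subseteq Y$ is $K$-invariant, then
$|Y|\leq|\mathcal O|^d$.
\item If $S$ is a composition factor of $K\leq\Sym(\Delta)$, then
$P(S)\leq|\Delta|$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $r_s$ is the mean of the $s$th power of the number of fixed points.
So (1) is H\"older's inequality. For (2), an affine map has no more fixed
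points than its linear part. For (3), a linear map has equally many fixed
vectors in $V$ and $V^*$, and the number of fixed vectors is submultiplicative
in exact sequences.

For (4), fix $\delta\in\Delta$. The set of images of $\delta$ under products
of at most $j$ elements of $\mathcal C$ is a union of $K_\delta$-orbits, and
it grows strictly with $j$ until it equals $\Delta$. Part (5) is (4) applied
to $Y\rtimes K$.

For (6), take a subgroup of $K$ which maps onto $S$, and stabilise the points
of $\Delta$ one at a time. The first subgroup that fails to map onto $S$ has
image of index at most $|\Delta|$.
\end{proof}

\subsection{Components and their fields}\label{sec:components}

Let $(G,X)$ have rank at most $d$. On each orbit choose an unrefinable chain
of $G$-invariant partitions, from the partition with one part down to the
partition into singletons. Their parts will be called \emph{blocks}. The
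blocks form a forest whose roots are the orbits of $G$. Each block has depth
less than $d$, since the corresponding equivalence relations are distinct
nested unions of orbits on $X^2$.

For a block $B$ with $|B|>1$, let $\Delta_B$ be its set of children, and let
$L_B$ be the group induced on $\Delta_B$ by the setwise stabiliser $G_B$. This
group is primitive. The groups $(L_B,\Delta_B)$, for all choices of chains,
are the \emph{primitive components} of $G$. Two tuples from $B$ that are
conjugate under $G$ are conjugate under $G_B$, so $r_k(L_B)\leq r_k(G)$.

We use the O'Nan--Scott theorem \cite{LPS} in the following form.

\begin{fact}\label{fact:ONS}
If $(L,\Delta)$ is primitive, then we may write $\Delta=\Gamma^\ell$ with
$\ell\geq1$, so that $L\leq L_1\wr\Sym(\ell)$ in product action and one of the
following holds.
\begin{enumerate}[(a)]
\item $(L_1,\Gamma)=(Y\rtimes L_0,Y)$, where $L_0$ is an irreducible and
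primitive linear group on the $\mathbb F_p$-space $Y$.
\item $(L_1,\Gamma)$ is primitive and almost simple, with socle $T$.
\item $(L_1,\Gamma)$ is the full group of simple diagonal type with socle
$T^j$, $j\geq2$.
\end{enumerate}
In (a) and (b), the stabiliser in $L$ of any coordinate induces $L_1$ on it.
In (b) and (c), the socle of $L$ is a power of $T$.
\end{fact}

Case (a) comes from a system of imprimitivity with as many summands as
possible. Twisted wreath products fall under (c), since they lie in
$\mathrm{Hol}(T)\wr\Sym(\ell)$. We call $(L_1,\Gamma)$ a \emph{basic factor}
of $L$. Considering constant tuples gives $r_k(L_1)\leq r_k(L)$, and
considering Hamming distance gives $\ell<r_2(L)$.

\begin{defn}\label{def:q}
In case (a), let $q(L_1)$ be the largest order of a subfield of $\End(Y)$
normalised by $L_0$. In cases (b) and (c), let $q(L_1)=q$ if $T$ is of Lie
type over $\mathbb F_q$, and $q(L_1)=2$ otherwise. For the finitely many $T$
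with several such descriptions, take the largest value. Finally, $q(G)$ is the
maximum of $q(L_1)$ over all basic factors of all primitive components of $G$,
and $q(G)=2$ if $G$ is trivial.
\end{defn}

\subsection{Simple groups}

A \emph{classical group} will mean one of the quasisimple groups
$\Omega=\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\Sp(V)$, $\Omega(V)$, or its
simple quotient. Here $V$ is the natural module, of dimension $n$ over a field
$F$. If the group is over $\mathbb F_q$, then $|F|=q^2$ in the unitary case
and $|F|=q$ otherwise. Orthogonal groups have $n\geq7$, and $n$ is even if $q$
is even. Order formulae, automorphism groups and minimal degrees are taken
from \cite[Chapters 2 and 5]{KL}. In particular, a simple classical group $T$
with $n\geq13$ satisfies $|T|\geq|F|^{n^2/3}$ and $P(T)\geq|F|^{n-3}$.

\begin{fact}[{\cite[Theorem 5.2A]{DM}}]\label{fact:alt}
Let $m\geq1$ be an integer and $V$ a set with $|V|\geq100m^2$. If
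$H\leq\Alt(V)$ has index at most $|V|^m$, then there is an $H$-invariant set
$V_0$ with $|V_0|\leq2m$ and $\Alt(V\setminus V_0)\leq H$.
\end{fact}

A primitive action of an almost simple classical group is a \emph{subspace
action} if it is on an orbit of subspaces of $V$, or of pairs of subspaces of
different dimensions, or, for symplectic groups in characteristic $2$, on an
orbit of quadratic forms polarising to the given form.

\begin{fact}[Burness {\cite[Theorem 1.1]{Bur}}]\label{fact:base}
Let $(L,\Gamma)$ be a primitive almost simple classical group with $n\geq13$.
If the action is not a subspace action, then it has a base of size at most
$4$. In particular $|\Gamma|\geq|V|^{n/12}$.
\end{fact}

\begin{fact}[Alavi and Burness {\cite[Theorems 4 and 5]{AB}}]\label{fact:large}
Let $T$ be a simple group of Lie type over $\mathbb F_q$, with $q$ larger than
an absolute constant, and let $M<T$ be maximal with $|M|>|T|^{0.74}$. Then
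either $T$ is classical and, up to an automorphism of $T$, the action on the
cosets of $M$ is a subspace action, or $T$ is $E_6(q)$, $E_7(q)$ or $E_8(q)$
and $M$ is parabolic.
\end{fact}

This is read off from the lists in \cite{AB} of maximal subgroups with
$|M|^3\geq|T|$. Outside the stated cases, the largest limiting value of
$\log|M|/\log|T|$ is $2/3$ for classical groups, $36/52$ for non-parabolic
subgroups of exceptional groups, and $57/78$ for their parabolic subgroups.

\begin{fact}\label{fact:reps}
Let $N$ be quasisimple, with $S=N/Z(N)$ of order larger than an absolute
constant. Let $U$ be a faithful absolutely irreducible $N$-module of dimension
$a$ over $\mathbb F_{p^f}$.
\begin{enumerate}
\item If $S$ is of Lie type in characteristic other than $p$, then
$\log|\Aut(S)|=O(\log^2a)$ \cite{LS}.
\item If $S=\Alt(h)$ and $a<h(h-5)/4$, then $N=S$ and $U$ is the fully deleted
permutation module \cite{Jam,Wag}.
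\item Suppose $S$ is of Lie type over $\mathbb F_{p^e}$. Over the algebraic
closure, $U$ is a tensor product of Frobenius twists of restricted irreducible
modules, and $e\leq f\log a$. The fixed space of a Sylow $p$-subgroup is a
highest weight line. (See \cite[Section 2.8]{GLS} and
\cite[Section 5.4]{KL}; the inequality follows from 5.4.6 and 5.4.7 there.)
\item Suppose further that $S$ is classical, of untwisted Lie rank $\rho>11$.
Up to duality, a nontrivial restricted irreducible module of dimension at most
$\rho^3/8$ is either the natural module, of highest weight $\omega_1$, or has
highest weight $\omega_2$, $2\omega_1$ or (in type $A$)
$\omega_1+\omega_\rho$. In the last three cases its dimension is at least
$\rho^2/2$ \cite[Theorem 5.1]{Lub}.
\end{enumerate}
\end{fact}

\section{Subgroups of small index}\label{sec:index}

\subsection{Invariant subspaces}

We need an analogue of Fact~\ref{fact:alt} for classical groups. In this
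subsection $V$ has dimension $n$ over $F$. It carries either the zero form or
a nondegenerate form which is alternating, Hermitian, or symmetric in odd
characteristic. Its isometry group is $I(V)$. We regard orthogonal groups in
characteristic $2$ as subgroups of $\Sp(V)$. Every quasisimple classical group
of large dimension then has index at most $|V|^2$ in some $I(V)$.

\begin{lem}\label{lem:subspace}
Suppose $n$ is larger than an absolute constant. Let $U\leq V$ and
$u=\min(\dim U,n-\dim U)$. Then the $I(V)$-orbit of $U$ has size at least
$|V|^{u/10}$.
\end{lem}

\begin{proof}
Assume $u\geq1$. For the zero form the orbit has size at least
$|F|^{u(n-u)}$. Otherwise, replacing $U$ by $U^\perp$ if necessary, we may
assume $\dim U=u$. Put $R=U\cap U^\perp$ and $j=\dim R$. We use Witt's theorem
and the order formulae, with $\varepsilon>0$ an absolute constant.

If $j\geq u/2$, then the orbit of $R$ already has size at least
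\[
\varepsilon|F|^{j(n-j)-j(j+1)/2}\geq\varepsilon|F|^{u(n-2)/8}.
\]
If $j<u/2$, then $U/R$ is a nondegenerate subspace of $R^\perp/R$, of
dimension greater than $u/2$ and codimension greater than $n/4$. The
stabiliser of $R$ induces the full isometry group of $R^\perp/R$, so the orbit
of $U$ has size at least $\varepsilon|F|^{un/8}$.
\end{proof}

\begin{prop}\label{prop:smallindex}
There is an absolute constant $C_0$ with the following property. Let $m\geq1$
and $n\geq C_0m$, and let $H\leq I(V)$ have index at most $|V|^m$. Then the
$H$-module $V$ has a section $W$, with $\dim W\geq n-20m$, such that $H^W$ has
a normal subgroup of index at most $|F|^2$ which is a quasisimple classical
group with natural module $W$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:subspace}, every $H$-invariant subspace has dimension or
codimension at most $10m$. As $n>30m$, those of the first kind are closed
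under sums, and those of the second kind under intersections. Let $U$ be the
largest of the first kind and $U'$ the smallest of the second. Every proper
submodule of $U'$ lies in $U$. So $W=U'/(U\cap U')$ is irreducible, of
dimension $n'\geq n-20m$. If the form is nonzero, then $U'=U^\perp$ and $W$
inherits a nondegenerate form.

Choose a complement $W'$ to $U\cap U'$ in $U'$. Choose also a complement
$V'\supseteq U$ to $W'$ in $V$, taking $V'=W'^\perp$ if the form is nonzero.
An isometry of $W'$, extended by the identity on $V'$, preserves $U$ and $U'$.
So the stabiliser of $U$ and $U'$ in $I(V)$ maps onto $I(W)$, and
\[
|I(W):H^W|\leq|V|^m\leq|W|^{2m}.
\]

Any $K\unlhd H^W$ with $|I(W):K|\leq|W|^{3m}$ is irreducible on $W$. For
otherwise Clifford's theorem gives a $K$-invariant subspace of dimension
between $n'/3$ and $n'/2$, contrary to Lemma~\ref{lem:subspace} once $n'>90m$.

Let $\Omega$ be the quasisimple classical group $I(W)'$, which has index at
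most $|F|^2$ in $I(W)$. By the last paragraph, $H^W\cap\Omega$ is irreducible.
If it equals $\Omega$, we are done. If not, its image in $\Omega/Z(\Omega)$
lies in an irreducible maximal subgroup of index at most
$|W|^{3m}<|W|^{n'/12}$. By Fact~\ref{fact:base}, $\Omega=I(W)$ is then
symplectic in characteristic $2$, and $H^W\leq\mathrm O^\pm(W)$. The group
$H^W\cap\Omega^\pm(W)$ is again irreducible. A second application of
Fact~\ref{fact:base} shows that it is all of $\Omega^\pm(W)$.
\end{proof}

\subsection{Normal subgroups}

A \emph{natural pair} $(\Omega,V)$ is either a quasisimple classical group
with its natural module over $F$, or an alternating group with its natural set
of at least five points. In the second case we put $|F|=2$ in all estimates.

\begin{lem}\label{lem:natural}
Let $(\Omega,V)$ be a natural pair and $m\geq1$ an integer. Suppose
$N\unlhd H\leq\Omega$ and $|\Omega:H|\leq|V|^m$. Then either
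$r_s(N,V)\leq|F|^{O(s(m+s))}$ for all $s\geq1$, or $H/N$ has a composition
factor $S$ with $|V|\leq P(S)^2$.
\end{lem}

\begin{proof}
Suppose first that $\Omega$ is alternating. If $|V|<100m^2$, the bound
$r_s\leq|V|^s$ suffices. Otherwise Fact~\ref{fact:alt} gives a simple normal
subgroup $S=\Alt(V\setminus V_0)$ of $H$. If $S\leq N$, then
$r_s(N,V)\leq2(2m+s)^s$. If not, $S$ is a composition factor of $H/N$, and
$P(S)\geq|V|-2m\geq|V|^{1/2}$.

Now let $\Omega$ be classical, so that $|I(V):H|\leq|V|^{m+2}$. If
$n<C_0(m+2)$, the bound $r_s\leq|V|^s$ again suffices. Otherwise take the
section $W$ and the classical group $\Omega_0\unlhd H^W$ given by
Proposition~\ref{prop:smallindex}.

If $\Omega_0\not\leq N^W$, then $N^W\cap\Omega_0$ is central in $\Omega_0$. So
$S=\Omega_0/Z(\Omega_0)$ is a composition factor of $H^W/N^W$, and hence of
$H/N$. Moreover $P(S)\geq|W|/|F|^3\geq|V|^{1/2}$.

Suppose then that $\Omega_0\leq N^W$. Consider the full isometry group of the
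form defining $\Omega_0$, which is a quadratic form in the orthogonal case. By
Witt's theorem, the orbit of an $s$-tuple under this group is determined by
the linear relations among its entries and the values of the form on them. The
group contains $\Omega_0$ with index at most $|F|^2$, so
$r_s(N,W)\leq|F|^{O(s^2)}$. Now apply Lemma~\ref{lem:count}(3).
\end{proof}

\section{Primitive groups of bounded rank}\label{sec:prim}

The aim of this section is the following dichotomy.

\begin{prop}\label{prop:dichotomy}
There is an absolute constant $C_1\in\mathbb N$ with the following property.
Let $(L,\Delta)$ be primitive of rank at most $d$, with $q(L)\leq q$, and let
$m\geq d^2$ be an integer. If $N\unlhd H\leq L$ and $|L:H|\leq|\Delta|^m$,
then either
\begin{enumerate}[(a)]
\item $N$ has at most $q^{C_1d^4m}$ orbits on $\Delta$, or
\item $H/N$ has a composition factor $S$ with $|\Delta|\leq P(S)^{C_1d^2}$.
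\end{enumerate}
\end{prop}

We will show that a basic factor is either small or controlled by a natural
pair, in the sense of the next definition. Bounded rank implies bounded
orbital diameter, so a qualitative description of this kind can be extracted
from \cite[Theorem 1.1]{LMT}. We give a proof because we need polynomial
dependence on $d$.

\begin{defn}\label{def:natural}
Let $(\Omega,V)$ be a natural pair and $(L,\Gamma)$ a permutation group.
Suppose $E\unlhd L$ is either $\Omega/Z(\Omega)$ or $V^t\rtimes\Omega$. For
$K\leq E$, let $K^\natural$ be its preimage in $\Omega$ in the first case, and
its image in $\Omega$ in the second. We call $(L,\Gamma)$ \emph{$t$-natural}
if $|\Gamma|\leq|V|^t$ and
\[
r_s(K,\Gamma)\leq r_{st}(K^\natural,V)\qquad
\text{for all }K\leq E\text{ and }s\geq1 .
\]
\end{defn}

\begin{lem}\label{lem:transfer}
Let $(L,\Gamma)$ be $t$-natural and $m\geq1$ an integer. Suppose
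$N\unlhd H\leq L$ and $|L:H|\leq|\Gamma|^m$. Then either
$r_s(N,\Gamma)\leq|F|^{O(t^2s(m+s))}$ for all $s\geq1$, or $H/N$ has a
composition factor $S$ with $|\Gamma|\leq P(S)^{2t}$.
\end{lem}

\begin{proof}
The group $(H\cap E)^\natural$ has index at most $|V|^{tm}$ in $\Omega$. Its
quotient by $(N\cap E)^\natural$ is a quotient of $(H\cap E)/(N\cap E)$, which
is isomorphic to a normal subgroup of $H/N$. Also
$r_s(N,\Gamma)\leq r_{st}((N\cap E)^\natural,V)$. Apply
Lemma~\ref{lem:natural} with $tm$ and $st$ in place of $m$ and $s$.
\end{proof}

\subsection{Affine groups}

The idea of testing a module against a small orbit, such as that of a highest
weight vector, comes from work on orbital diameters \cite{LMT,Rek}.

\begin{prop}\label{prop:affine}
Let $L=Y\rtimes L_0$ be as in Fact~\ref{fact:ONS}(a), of rank at most $d$. Let
$\Phi\subseteq\End(Y)$ be a field of largest order $q=p^f$ normalised by
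$L_0$, and put $n=\dim_\Phi Y$. Then either $n=O(d^5)$, or $L$ is $t$-natural
with $\Omega$ classical, $t\leq2d$ and $|F|\leq q\leq|F|^t$. In the second
case, $|L:E|$ is bounded in terms of $d$ and $q$.
\end{prop}

\begin{proof}
Assume $n\geq C_2d^5$, where $C_2$ is a large absolute constant. Put
$K=C_{L_0}(\Phi)$ and $Z=K\cap\Phi^\times$. Since $|L_0:K|\leq f$ and $L_0$
has at most $d$ orbits on $Y$, we have
\begin{equation}\label{eq:order}
q^n\leq df|K|.
\end{equation}

\emph{Step 1: normal subgroups.} Let $N\leq K$ be normal in $L_0$, and let
$\mathcal A$ be the $\Phi$-algebra that it spans. Then $L_0$ normalises
$\mathcal A$. This algebra is semisimple because $L_0$ is irreducible, and
then simple because $L_0$ is primitive. Its centre is $\Phi$, by maximality of
$\Phi$. Hence $Y=U\otimes_\Phi W$ with $\mathcal A=\End_\Phi(U)$. Write
$a(N)=\dim U$. The function $y\mapsto\dim\mathcal Ay$ is $L_0$-invariant and
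takes $\min(\dim U,\dim W)+1$ values. Therefore
\[
a(N)<d\quad\text{or}\quad a(N)>n/d .
\]
Note also that $N\leq Z$ if $N$ is abelian.

The generalised Fitting subgroup $F^*(K)$ is a central product of subgroups
$N_1,N_2,\dots$ normal in $L_0$. Each is either of prime power order or the
product of an $L_0$-class of quasisimple groups. Commuting central simple
algebras generate their tensor product, so
$a(N_1\cdots N_i)=a(N_1)\cdots a(N_i)$. Since $C_K(F^*(K))=Z$, the group $K/Z$
embeds in $\PGL_{a(F^*(K))}(\Phi)$. So \eqref{eq:order} rules out
$a(F^*(K))<d$. The partial products must therefore jump from below $d$ to
above $n/d$. Hence some $N=N_i$ has $a(N)>n/d^2\geq d$, and so $a(N)>n/d$.

Fix this $N$, with $Y=U\otimes W$ as above. Then $a=\dim U\geq C_2d^4$ and
$\dim W<d$. Let $\Aut_c(N)$ be the group of automorphisms of $N$ centralising
$Z(N)$. As $C_K(N)\leq\GL(W)$, inequality \eqref{eq:order} gives
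\begin{equation}\label{eq:aut}
|\Aut_c(N)|\geq q^{n/2}\geq2^{a/2}.
\end{equation}

\emph{Step 2: $N$ is quasisimple of Lie type in characteristic $p$.} Suppose
that $N$ has prime power order. Its characteristic abelian subgroups are
cyclic and central. By P.~Hall's theorem on groups of symplectic type,
$N/Z(N)$ is elementary abelian of order $a^2$. Then
$\log|\Aut_c(N)|=O(\log^2a)$, contrary to \eqref{eq:aut}.

Suppose that $N$ is a product of $j\geq2$ quasisimple groups. Then
$U=U_1\otimes\dots\otimes U_j$, with $\dim U_i=a^{1/j}$. The nonzero pure
tensors of $U_1\otimes\dots\otimes U_j\otimes W$ are the vectors which
generate an irreducible module over $\Phi$ for each quasisimple factor. So
they form an $L_0$-invariant set. Lemma~\ref{lem:count}(5) gives
$n\leq d(ja^{1/j}+d)=O(d\sqrt n+d^2)$, a contradiction.

Thus $N$ is quasisimple. By \eqref{eq:aut}, the group $S=N/Z(N)$ is large, and
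by Fact~\ref{fact:reps}(1) it is not of Lie type in another characteristic. If
$S=\Alt(h)$, then $a\leq2h\log h$ by \eqref{eq:aut}, so $U$ is the fully
deleted permutation module and $h\leq n+2$. The union of the spaces $[Y,g]$,
over all $3$-cycles $g$, is then an invariant set of size at most $h^3q^{2d}$.
This gives $n=O(d\log n+d^2)$, again a contradiction.

\emph{Step 3: $U$ is the natural module.} Let $S$ be defined over
$\mathbb F_{q_0}$, with untwisted Lie rank $\rho$. By
Fact~\ref{fact:reps}(3), $q_0\leq q^{\log a}$. Let $Q\leq N$ be the parabolic
subgroup stabilising a highest weight line of $U$. The union of the fixed
spaces in $Y$ of the Sylow $p$-subgroups of $N$ is $L_0$-invariant, and it has
size at most $q^d|N:Q|$. As $n\geq2d^2$, Lemma~\ref{lem:count}(5) yields
\begin{equation}\label{eq:parabolic}
q^n\leq|N:Q|^{2d}.
\end{equation}

Since $|N:Q|\leq q_0^{O(\rho^2)}$, we get $a=O(d\rho^2\log a)$. Now
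$d\leq a^{1/4}$ and $a$ is large, so $\rho>11$ and $a<\rho^3/8$. Thus $S$ is
classical, and Fact~\ref{fact:reps}(4) applies to every nontrivial restricted
tensor factor of $U$. The highest weight of $U$ is therefore supported on the
first two nodes of the Dynkin diagram, together with the last two in type $A$.
It follows that $|N:Q|\leq q_0^{O(\rho)}$.

Using \eqref{eq:parabolic} again, we get $a=O(d\rho\log a)$, and so
$a<\rho^2/2$. Hence $U$ has just one nontrivial restricted factor, which is
the natural module or its dual. After applying an automorphism, we may
identify $N$ with a classical group $\Omega$ on $V$, so that $F\subseteq\Phi$
and $U=V\otimes_F\Phi$.

As an $\mathbb F_p\Omega$-module, $Y\cong V^t$ with $t=[\Phi:F]\dim W$. In
particular $|F|\leq q\leq|F|^t$. Since $|N:Q|\leq|V|$, inequality
\eqref{eq:parabolic} gives $t\leq2d$. With $E=Y\rtimes\Omega$,
Lemma~\ref{lem:count}(2) shows that $L$ is $t$-natural. Finally,
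$|L:E|\leq|\GL_t(F)|\,|\Out(S)|$ and $|\Out(S)|=O(q\log q)$.
\end{proof}

\subsection{Almost simple groups}

\begin{prop}\label{prop:almostsimple}
Let $(L,\Gamma)$ be primitive and almost simple, of rank at most $d$, with
socle $T$ and $q=q(L)$. Then either $|\Gamma|\leq q^{O(d^2)}$, or $L$ is
$t$-natural with $E=T$, $t=O(d)$, $|F|\leq q^2$ and $|L:E|=O(q\log q)$.

Moreover, if $T$ is classical of dimension $n>24d$, then the action is a
subspace action.
\end{prop}

\begin{proof}
If $T$ is sporadic, exceptional, or classical of dimension at most $12$, then
$|\Gamma|\leq|T|\leq q^{O(1)}$. This includes $\Alt(5)$ and $\Alt(6)$.

Let $T=\Alt(n)$ with $n\geq7$. Lemma~\ref{lem:count}(4), applied to the
$3$-cycles, gives $|\Gamma|\leq n^{3d}$. If $n<900d^2$, then
$|\Gamma|\leq2^{O(d^2)}$. Otherwise, by Fact~\ref{fact:alt}, a point
stabiliser of $T$ on $\Gamma$ contains the pointwise stabiliser of $6d$ points
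of the natural set $V$. So $\Gamma$ is an equivariant image of a $T$-orbit on
$V^{6d}$, and $L$ is $6d$-natural.

Let $T=\Omega/Z(\Omega)$ be classical with $n\geq13$. A long root element is
determined by two vectors, or by a vector and a linear functional. So there
are fewer than $|V|^2$ of them, and Lemma~\ref{lem:count}(4) gives
$|\Gamma|\leq|V|^{2d}$. The last assertion now follows from
Fact~\ref{fact:base}. If $n=O(d)$, then $|\Gamma|\leq q^{O(d^2)}$. We may
therefore assume that $n$ is large and that the action is a subspace action.

The quadratic forms polarising to a symplectic form $\beta$ make up an affine
space under the group $\{\beta(\cdot,v)^2:v\in V\}\cong V$. So an action on
forms is $1$-natural, by Lemma~\ref{lem:count}(2).

Otherwise, a point of $\Gamma$ consists of one or two subspaces. Each of them
has an $I(V)$-orbit of size at most $|V|^{2d+2}$. By Lemma~\ref{lem:subspace},
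it has dimension or codimension at most $20d+20$. Hence $\Gamma$ is an
equivariant image of an $\Omega$-invariant subset of $V^i\times(V^*)^j$, with
$t=i+j=O(d)$. Parts (1) and (3) of Lemma~\ref{lem:count} show that $L$ is
$t$-natural.
\end{proof}

\subsection{Diagonal actions}

\begin{lem}\label{lem:diagonal}
Let $(L,\Gamma)$ be as in Fact~\ref{fact:ONS}(c), of rank at most $d$. Then
$|\Gamma|\leq2^{O(d^3)}$ and $q(L)\leq d^{O(1)}$.
\end{lem}

\begin{proof}
Here $\Gamma$ is the set of cosets of the diagonal in $T^j$, and a point
stabiliser is $\Aut(T)\times\Sym(j)$. Fix $x\neq1$ in $T$. The cosets of the
tuples $(x,\dots,x,1,\dots,1)$ with at most $j/2$ entries $x$ lie in different
suborbits, so $j\leq2d$. The suborbit of $(y,1,\dots,1)$ determines $y$ up to
automorphisms and inversion, so $\Aut(T)$ has at most $2d$ orbits on $T$.

If $T=\Alt(n)$, then counting cycle types gives $n=O(d)$. Suppose that $T$ is
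of Lie type over $\mathbb F_q$, with untwisted rank $\rho$. By Steinberg's
count of semisimple classes, $T$ has at least $q^{\rho/2}/|\Out(T)|$ conjugacy
classes. As $|\Out(T)|=O(\rho\log q)$, we obtain $q^\rho\leq d^{O(1)}$. In all
cases $\log|T|=O(d^2)$, and $|\Gamma|=|T|^{j-1}$.
\end{proof}

\subsection{Product actions}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Let $(L_1,\Gamma)$ be a basic factor of $L$, so that $\Delta=\Gamma^\ell$ with
$\ell<d$. If $|\Gamma|\leq q^{O(d^5)}$, then $|\Delta|\leq q^{O(d^6)}$, and
(a) holds because $m\geq d^2$. By the last three results, we may therefore
assume that $|\Gamma|\geq d$, and that $L_1$ is affine or almost simple and is
$t$-natural with $t=O(d)$ and $|F|\leq q^2$.

Let $H^0$ and $N^0$ be the subgroups of $H$ and $N$ which do not permute the
coordinates. Let $H_i$ and $N_i$ be the groups they induce on the $i$th
coordinate. Since $|H:H^0|\leq\ell!\leq|\Delta|$, we have
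$|L_1:H_i|\leq|\Delta|^{m+1}\leq|\Gamma|^{2dm}$. Apply
Lemma~\ref{lem:transfer} to each pair $N_i\unlhd H_i$.

Suppose that some $H_i/N_i$ has a composition factor $S$ with
$|\Gamma|\leq P(S)^{2t}$. Then $S$ is a composition factor of
$H^0/N^0\cong H^0N/N\unlhd H/N$, and $|\Delta|\leq P(S)^{2td}$. This is (b).
Otherwise $r_\ell(N_i,\Gamma)\leq q^{O(d^4m)}$ for all $i$. Then
Lemma~\ref{lem:count}(1), applied to $N^0$, gives (a).
\end{proof}

\section{Counting types}\label{sec:count}

\subsection{Stabilising blocks}

Let $(G,X)$ have rank at most $d$, put $q=q(G)$, and fix a forest of blocks as
in Section~\ref{sec:components}. Fix $k\geq1$ and set
\[
c=C_1d^2,\qquad m=cdk,\qquad\Lambda=q^{C_1d^4m}=q^{O(d^7k)}.
\]
Call a set $A$ of blocks \emph{closed} if it contains all the roots and the
parent of each of its other members. Its \emph{size} is the number of its
members which are not roots. Write $G_A$ for the subgroup stabilising each
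member of $A$.

The next lemma is the heart of the proof. Components of size at most $\Lambda$
are simply ignored, and for this reason the bounds do not compound along the
induction.

\begin{lem}\label{lem:glue}
Let $A$ be closed, of size $j\leq dk$, and let $B\in A$ with $|B|>1$.
\begin{enumerate}
\item If $|\Delta_B|>\Lambda$, then
$|L_B:G_A^{\Delta_B}|\leq|\Delta_B|^{cj}$.
\item The group $G_A$ has at most $\Lambda$ orbits on $\Delta_B$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $j$, for all $A$ and $B$ at once. If every
non-root member of $A$ contains $B$, then $G_A=G_B$ and the index is $1$.
Otherwise, let $D$ be minimal under inclusion among the non-root members of
$A$ that do not contain $B$. No child of $D$ lies in $A$, so
$A'=A\setminus\{D\}$ is closed. It contains both $B$ and the parent $B'$ of
$D$.

Put $H=G_{A'}$, $\Delta=\Delta_B$ and $\Delta'=\Delta_{B'}$, and let $N$ be
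the kernel of $H$ on $\Delta$. Then $G_A=H_D$, and
\[
\nu:=|H^\Delta:H_D^\Delta|=|H:H_DN|
\]
is the number of $N$-orbits on the $H$-orbit of $D$ in $\Delta'$. By the
inductive hypothesis for $A'$ and $B$, it is enough to show that
$\nu\leq|\Delta|^c$.

If $|\Delta'|\leq\Lambda$, then $\nu\leq\Lambda<|\Delta|$. If
$|\Delta'|>\Lambda$, then the inductive hypothesis for $A'$ and $B'$ gives
$|L_{B'}:H^{\Delta'}|\leq|\Delta'|^m$. So Proposition~\ref{prop:dichotomy}
applies to $N^{\Delta'}\unlhd H^{\Delta'}$. In case (a), we again have
$\nu\leq\Lambda<|\Delta|$. In case (b), the group $H^{\Delta'}/N^{\Delta'}$
has a composition factor $S$ with $|\Delta'|\leq P(S)^c$. But this group is a
quotient of $H/N\cong H^\Delta$, so $P(S)\leq|\Delta|$ by
Lemma~\ref{lem:count}(6). Hence $\nu\leq|\Delta'|\leq|\Delta|^c$, and (1) is
proved.

Part (2) is trivial if $|\Delta_B|\leq\Lambda$. Otherwise (1) allows us to
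apply Proposition~\ref{prop:dichotomy} with $N=H=G_A^{\Delta_B}$, and case (b)
is then impossible.
\end{proof}

\subsection{Recovering the field}

\begin{prop}\label{prop:field}
If $(L,\Gamma)$ is a basic factor, then $q(L)\leq r_4(L)^{O(1)}$.
\end{prop}

\begin{proof}
Put $q=q(L)$ and $d=r_2(L)$, so that $2\leq d\leq r_4(L)$. We may assume that
$q$ is large. The diagonal case is Lemma~\ref{lem:diagonal}. In the affine
case, let $\Phi$ be a field of order $q$ normalised by $L_0$, and fix
$y\neq0$. The orbit of the triple $(0,y,\lambda y)$ determines
$\lambda\in\Phi$ up to automorphisms of $\Phi$. So
$r_4(L)\geq r_3(L)\geq q/\log q$.

It remains to treat almost simple groups whose socle $T$ is of Lie type over
$\mathbb F_q$. We begin with three kinds of action.

\emph{Subspaces.} Let $T=\Omega/Z(\Omega)$ be classical and $0<U<V$. We claim
that the quadruples from the $\Omega$-orbit of $U$ meet at least $q-3$ orbits
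of $\GL(V)$. The irreducible group $\Omega$ is generated by long root
subgroups $\{1+\lambda x:\lambda\in\mathbb F_q\}$, where $x^2=0$. Choose such
an $x$ with $xU\not\subseteq U$, and put
\[
U_\lambda=(1+\lambda x)U,\qquad U^-=\{u\in U:xu\in U\},\qquad U^+=U+xU .
\]
Both $U^-$ and $U^+$ are $x$-invariant. The map $x$ is injective on
$\bar U=U/U^-\neq0$, and $U^+/U^-=\bar U\oplus x\bar U$. In this
decomposition $U_\lambda/U^-$ is the graph of $\lambda x$. So any two of the
$U_\lambda$ have intersection $U^-$ and sum $U^+$. Given four of them, the
last two are, modulo $U^-$, the graphs of isomorphisms $\varphi,\psi$ from the
first to the second. The map $\psi^{-1}\varphi$ is multiplication by the
cross-ratio of the four parameters. This scalar is a $\GL(V)$-invariant of the
quadruple, and it takes at least $q-3$ values.

\emph{Forms.} Two quadratic forms polarising to $\beta$ can be written as $Q$
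and $Q+\beta(\cdot,v)^2$ for a unique $v$. By the Arf invariant, they are
conjugate under $\Sp(V)$ exactly when $Q(v)$ has the form $\lambda^2+\lambda$.
As $Q(v)$ is an invariant of the pair, $\Sp(V)$ has rank at least $q/2$ on
each orbit of forms.

\emph{Parabolic subgroups of $E_6(q)$, $E_7(q)$ and $E_8(q)$.} The cosets of
the $i$th maximal parabolic subgroup may be identified with the orbit of a
highest weight line $\langle v\rangle$ in the irreducible module of highest
weight $\omega_i$. The root subgroup of $-\alpha_i$ sends $v$ to the vectors
$v+\lambda v'$, where $v'\neq0$ has weight $\omega_i-\alpha_i$. So the orbit
contains $q$ collinear points, and the cross-ratio gives at least $q-3$ orbits
on quadruples.

Now suppose that $T$ is classical with $n>24d$. By
Proposition~\ref{prop:almostsimple}, the action is a subspace action. The
subgroup $L\cap\PGL(V)$ has index $O(\log q)$ in $L$, and it equals $T$ in the
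case of forms. A pair of subspaces determines its member of smaller dimension.
So the first two cases give $q=O(r_4(L)\log q)$.

In all remaining cases $|L:T|=O(d\log q)$. Let $M$ be a maximal subgroup of
$T$ containing a point stabiliser. If $|M|\leq|T|^{0.74}$, then
$r_4(T,T/M)\geq|T:M|^4/|T|\geq q^{0.04}$. If not, the same lower bound follows
from Fact~\ref{fact:large} and the three cases above. Hence
\[
q^{0.04}\leq r_4(T,\Gamma)\leq|L:T|\,r_4(L)=O(r_4(L)^2\log q).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{th:main}
There is an absolute constant $C$ with the following property. Let $(G,X)$ be
a finite permutation group of rank at most $d$, with $|X|\geq2$, and put
$q=q(G)$.
\begin{enumerate}
\item For every $k\geq1$, the pointwise stabiliser of any $k-1$ points has at
most $q^{Cd^8k}$ orbits on $X$. Hence $r_k(G)\leq q^{Cd^8k^2}$.
\item $q\leq r_4(G)^C$.
\end{enumerate}
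In particular, $r_k(G)\leq r_4(G)^{C^2d^8k^2}$ for all $k$.
\end{thm}

\begin{proof}
Let $A$ consist of the roots and all blocks containing one of the given $k-1$
points. Then $G_A$ is their pointwise stabiliser. For any block $B$, adding
$B$ and its ancestors to $A$ gives a closed set of size at most $dk$. By
Lemma~\ref{lem:glue}(2), the stabiliser of $B$ in $G_A$ has at most $\Lambda$
orbits on the children of $B$. So the number of $G_A$-orbits on blocks grows
by a factor of at most $\Lambda$ from each depth to the next. There are at
most $d$ roots, and the depth is less than $d$. Hence $G_A$ has at most
$d\Lambda^d\leq q^{O(d^8k)}$ orbits on $X$. Choosing the entries of a
$k$-tuple one at a time gives the bound on $r_k(G)$.

Part (2) follows from Proposition~\ref{prop:field}, since
$r_4(L_1)\leq r_4(G)$ for every basic factor $L_1$ of a primitive component.
\end{proof}

\begin{rem}\label{rem:sharp}
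For $n\geq\max(k,3)$, the group $\mathrm{AGL}_n(q)$ has rank $2$, and its
orbits on $(k+1)$-tuples correspond to the subspaces of $\mathbb F_q^k$. There
are at least $q^{\lfloor k^2/4\rfloor}$ of these, so the factor $k^2$ is
needed. The group $\PGL_{2j}(q)$ has rank $j+1$ on the $j$-dimensional
subspaces of $\mathbb F_q^{2j}$. Its degree is at least $q^{j^2}$ and its
order is less than $q^{4j^2}$, so $r_5\geq q^{j^2}$. The exponent must
therefore grow at least quadratically with $d$.
\end{rem}

\begin{rem}
When $q$ is unbounded, one cannot hope for the first-order tameness found in
\cite{CH}. For any subset of $\mathbb F_q$, the relation saying that the
cross-ratio of four points lies in that subset is invariant under $\PGL_2(q)$.
So a structure of rank $2$ can encode an arbitrary subset of a field.
\end{rem}

\begin{quest}
Does Theorem~\ref{th:main} hold with $d^2$ in place of $d^8$?
\end{quest}

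\section{The case of bounded fields}\label{sec:bounded}

Let $\mathcal S(b)$ be the class of groups each of whose composition factors
is alternating, or of Lie type over a field of order at most $b$, or of order
at most $b$. It is closed under normal subgroups, quotients, extensions and
subdirect products.

\begin{lem}\label{lem:qtob}
Let $(L,\Delta)$ be primitive of rank at most $d$, with $q(L)\leq q$. Then $L$
and its point stabilisers lie in $\mathcal S(b)$, for some $b$ depending only
on $d$ and $q$.
\end{lem}

\begin{proof}
In this proof, `bounded' means bounded in terms of $d$ and $q$. Let $H\leq L$
have index at most $|\Delta|$. There is nothing to prove if $|\Delta|$ is
bounded. So we may assume that a basic factor $L_1$ is $t$-natural, as in
Proposition~\ref{prop:affine} or~\ref{prop:almostsimple}.

Use the notation of the proof of Proposition~\ref{prop:dichotomy}. The normal
subgroup $H^0$ has bounded index in $H$ and is a subdirect product of the
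$H_i$. Each $H_i\cap E$ is normal of bounded index in $H_i$. Apart from cyclic
factors of bounded order, it has the same composition factors as
$J=(H_i\cap E)^\natural$. So it suffices to treat $J$, which has index at most
$|V|^{2dt}$ in $\Omega$.

We may assume that $|V|$ is large. If $\Omega$ is alternating, then by
Fact~\ref{fact:alt} the group $J$ has a normal alternating subgroup of bounded
index. If $\Omega$ is classical, let $W=V_2/V_1$ be the section given by
Proposition~\ref{prop:smallindex}. On $V_1$ and $V/V_2$, the group $J$ induces
groups of bounded order. On $W$, it induces a bounded extension of a classical
group over $F$. The kernel of these three actions is unipotent, in
characteristic at most $q$.
\end{proof}

\begin{lem}\label{lem:btoq}
Let $L\in\mathcal S(b)$ be primitive of rank at most $d$. Then $q(L)$ is
bounded in terms of $b$ and $d$.
\end{lem}

\begin{proof}
Now `bounded' means bounded in terms of $b$ and $d$. If $L$ is not affine,
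then $T$ is a composition factor of $L$ and the claim is clear. Otherwise, let
$L_1=Y\rtimes L_0$ be a basic factor. It has a normal subgroup of index at
most $d!$ which is a quotient of a normal subgroup of $L$. So, after
increasing $b$, we have $L_1\in\mathcal S(b)$, and in particular $p\leq b$. We
use the notation of Proposition~\ref{prop:affine} and its proof.

In the second case of that proposition, $\Omega/Z(\Omega)$ is a composition
factor of $L_1$. So $|F|$ is bounded, and hence so is $q\leq|F|^{2d}$.

In the first case $n$ is bounded, and we claim that $|K:Z|$ is bounded. The
group $F^*(K)$ is a central product of $Z$ and at most $\log n$ nonabelian
groups, each of which is quasisimple or a normal subgroup of prime power
order. Those of prime power order have centre of index at most $n^2$, as in
Step~2 of that proof. The quasisimple ones have bounded order: they lie in
$\mathcal S(b)$, and a faithful representation of dimension $n$ bounds the
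alternating degree or the Lie rank. So $\bar F=F^*(K)/Z$ has bounded order.
The group $K/Z$ acts faithfully on $F^*(K)$ and centralises the cyclic group
$Z$. Hence $|K:Z|\leq|\Aut(\bar F)|\,|\mathrm{Hom}(\bar F,Z)|$, which proves
the claim.

By \eqref{eq:order}, $p^f$ is now at most a bounded multiple of $f|Z|$. The
order of $Z$ divides $p^f-1$, and its prime divisors are at most $b$. For a
fixed prime $\pi\neq p$, the $\pi$-part of $p^f-1$ is at most a constant,
depending on $p$ and $\pi$, times the $\pi$-part of $f$. So $|Z|/f$ is
bounded. Thus $p^f/f^2$ is bounded, and so is $q=p^f$.
\end{proof}

\begin{thm}\label{th:bounded}
For a class $\mathcal K$ of finite permutation groups of bounded rank, the
following are equivalent.
\begin{enumerate}
\item For every $k$, the function $r_k$ is bounded on $\mathcal K$.
\item The function $r_4$ is bounded on $\mathcal K$.
\item The function $q$ is bounded on $\mathcal K$.
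\item $\mathcal K\subseteq\mathcal S(b)$ for some $b$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1), (2) and (3) are equivalent by Theorem~\ref{th:main}. Let $d$
bound the rank, let $G\in\mathcal K$, and take any forest of blocks for $G$.

Assume (3). Let $G_i$ be the subgroup stabilising every block of depth at most
$i$. Then $G_0=G$ and $G_d=1$. The quotient $G_i/G_{i+1}$ is a subdirect
product of normal subgroups of components $L_B$. So (4) follows from
Lemma~\ref{lem:qtob}.

Assume (4). We show by induction on $i$ that there is $b_i$, depending only on
$b$, $d$ and $i$, such that $G_B\in\mathcal S(b_i)$ for every block $B$ of
depth $i$. For $i=0$ we have $G_B=G$. Suppose that $G_B\in\mathcal S(b_i)$,
and let $D$ be a child of $B$. Then $L_B\in\mathcal S(b_i)$, so $q(L_B)$ is
bounded by Lemma~\ref{lem:btoq}. By Lemma~\ref{lem:qtob}, the stabiliser of
$D$ in $L_B$ lies in $\mathcal S(b')$ for a bounded $b'$. The group $G_D$ maps
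onto this stabiliser, with kernel normal in $G_B$. So we may take
$b_{i+1}=\max(b_i,b')$. The depth is less than $d$, and along the way we have
bounded every $q(L_B)$. This gives (3).
\end{proof}

Results about finite structures with few $4$-types now apply under a
hypothesis on $2$-types. Here is one example; see \cite{AMSW} for the
terminology.

\begin{cor}
Fix a finite language $\mathcal L$ and integers $b$ and $d$. Consider the
finite $\mathcal L$-structures $M$ which have at most $d$ types of pairs and
satisfy $\Aut(M)\in\mathcal S(b)$. They have expansions to a fixed finite
language, with the same automorphism groups, which form a polynomial
multidimensional exact class.
\end{cor}

\begin{proof}
By Theorem~\ref{th:bounded}, these structures have boundedly many $4$-types.
For such structures the conclusion is Wolf's theorem \cite{Wolf}, in the form
given in \cite[Theorem 4.1.2]{AMSW}.
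\end{proof}

\end{document}
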